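\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\proc}{\mathrm{proc}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Ln}{\mathrm{Ln}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\snd}{\mathord{!}}
\newcommand{\rcv}{\mathord{?}}
\renewcommand{\phi}{\varphi}

\title{No Logic Captures the Complementable Behaviors\\ of Message-Passing Systems}
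\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Communicating finite-state machines (CFMs) with unbounded channels cannot, in general, be complemented. Nevertheless, several logics for message sequence charts, among them propositional dynamic logic (PDL) and first-order logic, have negation and translate effectively into CFMs. We prove that no logic with these two features defines all properties that are implementable together with their negation. From any such logic, one can compute a CFM for a property that it misses and a CFM for the complement of that property. Two processes suffice. Consequently, there is no strongest logic of this kind, and no finite set of implementable modalities makes PDL complete. The theorem also holds for tiling systems and for finite graphs: no logic effectively captures monadic NP $\cap$ monadic coNP, with or without a built-in order. This is the monadic counterpart of Gurevich's conjecture on $\mathrm{NP}\cap\mathrm{coNP}$. Its proof needs no complexity-theoretic assumption.
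\end{abstract}

\section{Introduction}

A communicating finite-state machine (CFM) consists of finitely many finite automata connected by FIFO channels~\cite{BZ83}. Its executions are message sequence charts (MSCs). The synthesis problem asks for a CFM whose executions are exactly the models of a given specification. For a specification language to be useful here, there should be an algorithm that turns its formulas into CFMs. One also wants negation, so that a forbidden behavior is as easy to describe as a desired one.

With bounded channels, the two demands are met in the best possible way. Monadic second-order logic translates into CFMs and defines everything they accept~\cite{GKM06}. With unbounded channels, the demands conflict, because CFM languages are not closed under complement~\cite{BL06}. A logic that meets both can only define \emph{complementable} languages, those for which the language and its complement are each accepted by a CFM.

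Bollig, Kuske, and Meinecke~\cite{BKM10} showed that there is room for an expressive logic within this limit. Their propositional dynamic logic (PDL) is closed under negation and translates into CFMs with no bound on the channels. Later, two-variable logic~\cite{BFG18a} and then full first-order logic with the happened-before relation~\cite{BFG18b} were shown to have the same features. The natural goal of this line of work is a logic for \emph{all} complementable languages. It would do for unbounded channels what monadic second-order logic does for bounded ones.

We show that this goal cannot be reached. From any logic with effective negation and an effective translation into CFMs, one can compute a complementable language that it does not define, together with CFMs for the language and its complement (Theorem~\ref{T-cfm}). Nothing is assumed about the form of the syntax or the cost of the translation. It even suffices to have a computable bound on the size of a CFM for the negation. It follows that every such logic has a strictly stronger extension of the same kind and that PDL cannot be completed by finitely many modalities. If ZFC is consistent, there is also a complementable language for which ZFC proves no pair of CFMs to be complementary.

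The undecidability of complementarity does not by itself give such a result. It rules out a list of all complementary pairs, whereas a logic needs only one pair per language. Ordinary diagonalization is not available either, since the machines in the list can be arbitrarily larger than the machine that has to differ from them. Our proof rests on a \emph{gap construction}. With a Turing machine $R$, we associate two disjoint languages that are recognized with $O(m)$ bits of memory, where $m$ is essentially the number of messages in transit. If $R$ has no accepting computation in space $m\log m$, the two languages are complementary for this $m$. If it has one, then every complementary pair that separates them needs about $m^{4/3}$ bits. We then let $R$ search the logic for a small separating pair. A successful search would refute itself. So the search fails, the two languages are complementary, and the logic defines neither.

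The last technical section transfers the theorem to finite graphs. Gurevich~\cite{Gur88} conjectured that no logic captures $\mathrm{NP}\cap\mathrm{coNP}$, where a capturing logic must come with an algorithm producing the two witnessing machines. That conjecture is open and would imply $\mathrm{NP}\ne\mathrm{coNP}$. We prove the corresponding statement for monadic NP $\cap$ monadic coNP (Theorem~\ref{T-graphs}).

\paragraph{Related Work.}
Monadic NP differs from monadic coNP~\cite{Fag75}, also in the presence of a linear order~\cite{Sch96}. For picture languages, communication complexity has been used to separate the complementable class from the unambiguous one~\cite{Ter19} and, recently, to show that unambiguous tiling systems cannot be complemented~\cite{CRTV26}. Related bounds for finite automata are in~\cite{GKY22}. These results separate particular classes. To our knowledge, none of the three classes considered here was known to lack an effective syntax. Dahan and Dawar~\cite{DD20} discuss Gurevich's conjecture and the relativization barrier it faces. Naidenko~\cite{Nai13} gives a logic for $\mathrm{NP}\cap\mathrm{coNP}$ under a definition that does not ask for the witnessing machines. Proposition~\ref{P-weak} below makes a similar observation for pictures.

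Our proof borrows three ideas. The notion of positive and negative sets in Section~\ref{S-plane}, and the hitting-set argument of Lemma~\ref{L-plane}, are adapted from the ``everywhere almost-hittable'' function of Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBGJK21}. Checking a long computation in one pass by fingerprints goes back to Lipton~\cite{Lip90}. The self-referential search is in the spirit of Messner's argument against optimal proof systems for hard sets~\cite{Mes99}; see~\cite{KMT03} for the connection between proof systems and promise classes. The new step is to couple the first two ideas, so that one accepting computation turns a total function into a partial function with no cheap total extension.

\paragraph{Outline.}
Section~\ref{S-defs} defines CFMs, tiling systems, and the logics under consideration. Section~\ref{S-constr} collects the simulations we need. Section~\ref{S-gap} contains the gap construction and Section~\ref{S-diag} the diagonal argument, both carried out on pictures. Sections~\ref{S-logics} and~\ref{S-graphs} derive the results for message-passing systems and for graphs. Section~\ref{S-open} lists open questions.

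\section{Definitions}\label{S-defs}

Logarithms are to base $2$. We abbreviate ``recursively enumerable'' by r.e.\ and ``nondeterministic finite automaton'' by NFA.

\subsection{Message sequence charts and communicating machines}

We use the model of~\cite{BKM10}. Fix a finite set $\cP$ of processes containing $1$ and $2$. For $p\ne p'$, the action $p\snd p'$ sends a message from $p$ to $p'$, and the action $p\rcv p'$ receives at $p$ a message from $p'$.

An \emph{MSC} consists of one finite word of actions for each process, such that $p\snd p'$ and $p'\rcv p$ occur equally often for all $p\ne p'$. The positions of these words are its \emph{events}. The relation $\proc$ links consecutive events of a process, and $\msg$ links the $i$th occurrence of $p\snd p'$ to the $i$th occurrence of $p'\rcv p$. The union of the two relations must be acyclic. Its reflexive and transitive closure is written~$\le$. Infinite MSCs are dealt with in Remark~\ref{R-infinite}.

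A \emph{CFM} $\cA$ has a finite set $C$ of control messages and, for each process $p$, a finite transition system with state set $S_p$ and an initial state. Transitions are labeled by an action of $p$ and an element of $C$. In addition, $\cA$ has a set of final tuples in $\prod_p S_p$. A run assigns a control message to each $\msg$-edge and chooses, for each process, a matching path from its initial state. It is accepting if the tuple of last states is final. We write $L(\cA)$ for the set of MSCs with an accepting run. These languages are effectively closed under union and intersection. A language is \emph{complementable} if both it and its complement are accepted by CFMs.

\subsection{Pictures and tiling systems}

A \emph{picture} of height $m\ge1$ and width $k\ge1$ is an $m\times k$ matrix over $\{0,1\}$. We also regard it as a nonempty word over the alphabet $\{0,1\}^m$ of columns. For a set $L$ of pictures, $L_m$ is the set of its members of height $m$.

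\begin{defi}
A \emph{tiling system} $\cT=(\Gamma,I,\Delta,F)$ consists of a finite alphabet $\Gamma$ and regular languages $I,F\subseteq\Gamma^*$ and $\Delta\subseteq(\Gamma\times\{0,1\}\times\Gamma)^*$, given by finite automata. For each $m$, it determines an NFA $\cT_m$ over $\{0,1\}^m$ with state set $\Gamma^m$, initial states $I\cap\Gamma^m$, and final states $F\cap\Gamma^m$. There is a transition from $c$ to $c'$ on the column $y$ iff
\[
(c(1),y(1),c'(1))\cdots(c(m),y(m),c'(m))\in\Delta .
\]
A picture of height $m$ belongs to $L(\cT)$ iff $\cT_m$ accepts it.
\end{defi}

The usual definition is in \emph{local form}~\cite{GR97}. There, a picture is accepted if its cells can be labeled from a finite set subject to conditions on the label and entry of one cell, on adjacent labels, and on the labels along each border. The two definitions are effectively equivalent. The automaton $\cT_m$ can check local conditions by storing the labels of the last column read. Conversely, label a cell with the letters in its row of the states before and after its column, and with the transitions taken in that row by the automata for $\Delta$, for $I$ (in the first column), and for $F$ (in the last column).

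Languages of tiling systems are called \emph{recognizable}. They are effectively closed under union, intersection, and transposition. A picture language is \emph{complementable} if it and its complement are recognizable.

\subsection{Implementable logics}

\begin{defi}
An \emph{implementable logic} is an r.e.\ set of sentences $\phi$, each defining a set $L(\phi)$ of MSCs, together with an algorithm that computes from $\phi$ a CFM for $L(\phi)$ and a CFM for its complement.
\end{defi}

Every logic with an effective negation and an effective translation into CFMs is implementable. This covers PDL~\cite{BKM10} and first-order logic~\cite{BFG18b}. We will work with a weaker requirement, under which the complement only has to be among finitely many candidates.

\begin{defi}
A \emph{catalogue of CFMs} is an r.e.\ set of pairs $(\cA,\fB)$, where $\cA$ is a CFM and $\fB$ is a finite set of CFMs, at least one of which accepts the complement of $L(\cA)$. A language is \emph{listed} if it equals $L(\cA)$ for such a pair. Catalogues of tiling systems are defined in the same way.
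\end{defi}

An implementable logic yields a catalogue that lists its definable languages. So does any r.e.\ set of CFMs with a computable bound on the size of a complementing CFM, since there are only finitely many CFMs of a given size up to renaming. As the input of an algorithm, a catalogue is given by a machine that enumerates it.

\section{Constructions of tiling systems and CFMs}\label{S-constr}

This section shows how tiling systems execute one-pass algorithms and how CFMs and tiling systems simulate each other. The techniques are standard; for the encoding of grids in MSCs, compare~\cite{BL06}.

\subsection{Online machines}

An \emph{online machine} $D$ is a nondeterministic one-tape Turing machine that additionally reads one symbol from $\{0,1,\Box\}$ in every step. Let $m\ge1$, $N=2^m$, and $x=x_1\cdots x_k\in\{0,1\}^*$. We start $D$ on a blank tape of $m$ cells with marked ends and supply it with
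\[
\Box^{N}\,x_1\Box^{N-1}\,x_2\Box^{N-1}\cdots x_k\Box^{N-1}.
\]
It \emph{accepts} $(m,x)$ if some computation reads this whole sequence and ends in a final state. Thus $D$ is a one-pass algorithm with $m$ cells of memory that may spend $2^m$ steps on its initialization and on each input bit.

Let $\code_m(x)$ be the picture of height $m$ and width $N(k+1)$ whose top entry in column $Ni+1$ is $x_i$ for $1\le i\le k$, and whose other entries are $0$. Let $\Code$ be the set of all these pictures.

For a deterministic one-tape Turing machine $Y$, let $\Halt_Y$ contain the pictures of height $m$ and width $k$ such that $Y$, started on the blank tape, halts within $k$ steps using at most $m$ cells. This set is empty if $Y$ does not halt. If $Y$ halts after $t$ steps, it contains every picture whose height and width exceed $t$.

\begin{lem}\label{L-online}
One can compute tiling systems for the following languages:
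\begin{enumerate}[(1)]
\item $\Code$ and its complement;
\item $\{\code_m(x)\mid D\text{ accepts }(m,x)\}$, given an online machine $D$;
\item $\Halt_Y$ and its complement, given $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the state after $j$ columns holds $j\bmod N$ as an $m$-bit counter, together with two flags. One flag records whether $j\ge1$. The other records whether a $1$ has appeared in a forbidden position. A $1$ is permitted only in the top entry of a column that is read when the counter is zero and the first flag is set. The update is a regular condition, and the state is determined by the columns read. A picture is in $\Code$ iff it leads to counter zero with no forbidden entry. Choosing $F$ accordingly gives either language.

For (2), add a track holding a configuration of $D$, and perform one step per column. The symbol supplied to $D$ is the top entry if the counter is zero and the first flag is set, and $\Box$ otherwise. The one-step relation on configurations of equal length is regular.

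For (3), perform one step of $Y$ per column, with absorbing states for halting and for leaving the $m$ cells. The state is again determined by the columns read.
\end{proof}

\subsection{Pictures as message sequence charts}

Write $\snd$ and $\rcv$ for sending to and receiving from the other one of the processes $1$ and $2$. Put $\beta(0)=\rcv\snd\rcv\snd$ and $\beta(1)=\rcv\rcv\snd\snd$. Let $P$ be a picture of height $m$ and width $k$, and let $b_1,\dots,b_{mk}$ be its entries, read column by column from top to bottom. In the MSC $M(P)$, the processes $1$ and $2$ execute
\[
\snd^{2m}\,\beta(b_1)\cdots\beta(b_{mk})\,\rcv^{2m}
\qquad\text{and}\qquad
(\rcv\snd)^{2m(k+1)},
\]
respectively. All other processes are idle.

We call the factors $\beta(b_t)$ \emph{blocks} and group the messages of process $1$ into consecutive \emph{pairs}. Process $2$ answers every message. The prefix $\snd^{2m}$ sends the first $m$ pairs. Block $t$ receives the answers to pair $t$ and sends pair $t+m$. The suffix $\rcv^{2m}$ receives the answers to the last $m$ pairs. In particular, $M(P)$ is acyclic, and it determines $P$.

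\begin{lem}\label{L-transfer}
\begin{enumerate}[(1)]
\item The set of MSCs that are not of the form $M(P)$ is accepted by a CFM.
\item From a tiling system $\cT$, one can compute a CFM accepting $\{M(P)\mid P\in L(\cT)\}$.
\item From a CFM $\cA$, one can compute a tiling system for $\{P\mid M(P)\in L(\cA)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an MSC a \emph{ring} if process $1$ executes a word from $(\snd\snd)^+(\beta(0)+\beta(1))^+(\rcv\rcv)^+$, process $2$ executes a word from $(\rcv\snd)^*$, and the other processes are idle. These are regular conditions on single processes, so the rings and the non-rings form CFM languages. In a ring, the factorization into prefix, blocks, and suffix is unique. Counting messages shows that prefix and suffix have the same length $2m$. The ring has the form $M(P)$ iff $m$ divides the number of blocks.

Let process $2$ return each control message unchanged. Let process $1$ mark the first pair and no other pair of the prefix, and let it mark the pair sent in a block iff the pair received there was marked. The marked pairs are those whose number is $1$ modulo $m$. Hence $m$ divides the number of blocks iff the first pair received in the suffix is marked. This proves (1).

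For (2), process $1$ also guesses a run $c_0,\dots,c_k$ of $\cT_m$ and attaches $c_j(i)$ to pair $jm+i$, for $1\le i\le m$. In block $(j-1)m+i$, it receives $c_{j-1}(i)$, learns the entry in row $i$ and column $j$ from the order of its actions, and sends $c_j(i)$. It can therefore run the automaton for $\Delta$ on each column, using the marks to find the column boundaries. It checks $I$ in the prefix and $F$ in the suffix.

For (3), schedule $M(P)$ so that process $2$ receives and answers a message immediately before process $1$ receives that answer. After the prefix and $jm$ blocks, the messages in transit are exactly the pairs $jm+1,\dots,jm+m$. Take $\Gamma=C\times C\times S_1\times S_2$. The $i$th letter of $c_j$ holds the control messages of pair $jm+i$ and the local states of both processes at that moment. A finite automaton checks the passage from $c_{j-1}$ to $c_j$ by moving down the column. It keeps the two local states in its control and simulates, in each row, one block and four events of process $2$. Finite automata check the prefix and the suffix in the same way, the latter including the final tuple.
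\end{proof}

\section{The gap construction}\label{S-gap}

Let $R$ be a nondeterministic one-tape Turing machine whose initial state is not accepting, and let $e$ be its binary code. We say that $R$ \emph{succeeds at} $m$ if it has an accepting computation on the input $e\#1^m$ that uses at most $m\lceil\log m\rceil$ cells.

\begin{thm}\label{T-gap}
From $R$, one can compute a number $m_R$ and tiling systems $\cT_R^+$ and $\cT_R^-$ whose languages $L^+$ and $L^-$ have the following properties.
\begin{enumerate}[(1)]
\item $L^+\cap L^-=\emptyset$ and $L^+\subseteq\Code$.
\item If $m<m_R$ or $R$ does not succeed at $m$, then $L^+\cup L^-$ contains every picture of height~$m$.
\item Suppose $m\ge m_R$ and $R$ succeeds at $m$. Let $\cN^+$ and $\cN^-$ be NFAs over $\{0,1\}^m$ such that every picture of height $m$ is accepted by at least one of them, $\cN^+$ accepts no picture from $L^-$, and $\cN^-$ accepts no picture from $L^+$. Then $\cN^+$ and $\cN^-$ together have at least $2^{m^{4/3}}$ states.
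\end{enumerate}
\end{thm}

The proof occupies the remainder of this section. Given $m$, let $q$ be the least prime with $q\ge m^{2/3}$. By Bertrand's postulate, $q\le2\lceil m^{2/3}\rceil$. An input word will be subjected to $2q^2$ tests, each needing $O(\log m)$ bits of memory. A tiling system can run $O(q\log q)$ of these tests at once, but not all of them.

\subsection{Points and lines}\label{S-plane}

Let $\Pt=\mathbb F_q^2$, and let $\Ln$ be the set of the $q^2$ lines $\{(a,\lambda a+\mu)\mid a\in\mathbb F_q\}$ with $\lambda,\mu\in\mathbb F_q$. There will be one test for each point and one for each line. A set $Z\subseteq\Pt\cup\Ln$ is to be read as the set of tests that are passed.

\begin{defi}
The set $Z$ is \emph{positive} if there is a line $\ell\notin Z$ all of whose points belong to $Z$. It is \emph{negative} if there are sets $H\subseteq\Pt\setminus Z$ and $K\subseteq\Ln\cap Z$ with
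\[
|H|+|K|\le 4q(\lceil\log q\rceil+1)
\]
such that every line contains a point of $H$ or belongs to $K$.
\end{defi}

\begin{lem}\label{L-plane}
No set is both positive and negative. Every set containing at most $q^2/4$ points is positive or negative.
\end{lem}

\begin{proof}
A line that witnesses positivity contains no point of $H$ and does not belong to $K$. This gives the first claim.

Suppose $Z$ contains at most $q^2/4$ points and is not positive. Call a line \emph{heavy} if more than $q/2$ of its points are in $Z$, and \emph{light} otherwise. For a uniformly random line, the values $\lambda a+\mu$ with $a\in\mathbb F_q$ are uniform and pairwise independent. The number of its points in $Z$ is therefore a sum of pairwise independent indicator variables. Its mean is at most $q/4$, and hence so is its variance. By Chebyshev's inequality, the line is heavy with probability at most $(q/4)/(q/4)^2=4/q$. So there are at most $4q$ heavy lines.

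A uniformly random point of $\Pt\setminus Z$ lies on a given light line with probability at least $1/(2q)$. Draw $4q\lceil\log q\rceil$ such points independently. They all miss the line with probability at most $\exp(-2\log q)<q^{-2}$. Hence some choice meets every light line. Put these points into $H$.

Finally, consider a heavy line $\ell$. If $\ell\in Z$, put it into $K$. Otherwise, since $Z$ is not positive, $\ell$ has a point outside $Z$, which we add to $H$. The resulting sets show that $Z$ is negative.
\end{proof}

A \emph{valuation} assigns a number from $\{0,\dots,255\}$ to each point and a bit to each line. Listing the points and lines in lexicographic order, we identify the set $\Val$ of valuations with $\{0,1\}^{9q^2}$. For $u,v\in\Val$, let $Z(u,v)$ be the set of points and lines on which $u$ and $v$ agree.

\begin{lem}\label{L-dense}
Let $U\subseteq\Val$ with $|U|>2^{8q^2}$. Then $Z(u,v)$ is positive for some $u,v\in U$, and $Z(u',v')$ is negative for some $u',v'\in U$.
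\end{lem}

\begin{proof}
There are $2^{8q^2}$ assignments to the points. So two distinct members $u,v$ of $U$ agree on all points. They differ on some line, and $Z(u,v)$ is positive.

There are $2^{q^2}$ assignments to the lines. So there is $U'\subseteq U$ with $|U'|>2^{7q^2}$ whose members agree on all lines. Fix $u'\in U'$. A member of $U'$ that agrees with $u'$ on more than $q^2/4$ points is determined by the set of these points and by its values on the other points. There are at most
\[
2^{q^2}\cdot256^{3q^2/4}=2^{7q^2}
\]
such members. Hence some $v'\in U'$ agrees with $u'$ on at most $q^2/4$ points. The set $Z(u',v')$ contains every line and is therefore not positive. By Lemma~\ref{L-plane}, it is negative.
\end{proof}

\subsection{The two languages}

Write configurations of $R$ on $m\lceil\log m\rceil$ cells as words of that length in the usual way, and encode each letter by $d$ bits, where $d$ depends only on $R$. A configuration thus becomes a binary word of length $s=dm\lceil\log m\rceil$. We also read it as a number below $2^s$. We will choose $m_R$ so large that, for all $m\ge m_R$, the input $e\#1^m$ fits into these cells and
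\begin{equation}\label{E-s}
s\le q^2/4 .
\end{equation}
This is possible because $q^2\ge m^{4/3}$. Assume $m\ge m_R$ for the following definitions.

Let $c\otimes c'$ denote the bitwise interleaving of $c,c'\in\{0,1\}^s$. A \emph{transcript} is a word
\[
w=0\,(c_1\otimes c_1')\;0\,(c_2\otimes c_2')\cdots0\,(c_t\otimes c_t')\;1
\qquad(t\ge1)
\]
in which $c_1$ is the initial configuration on $e\#1^m$, $c_t'$ is accepting, and $R$ can go from $c_j$ to $c_j'$ in one step for every $j$. It is \emph{correct} if, in addition, $c_j'=c_{j+1}$ for all $j<t$. Thus $R$ succeeds at $m$ iff there is a correct transcript.

A binary word $x$ is \emph{well-formed} if $x=wuv$ for a transcript $w$ and valuations $u,v$. This factorization is unique. Assign the first $q^2$ primes to the points in lexicographic order, and let $\pi_z$ be the prime of the point $z$. For a well-formed word $x=wuv$, the set $Z(x)$ consists of
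\begin{itemize}
\item the lines $\ell$ with $u(\ell)=v(\ell)$, and
\item the points $z$ with $u(z)=v(z)$ and $c_j'\equiv c_{j+1}\pmod{\pi_z}$ for all $j<t$.
\end{itemize}
Define
\begin{align*}
W_m^+&=\{x\mid x\text{ is well-formed and }Z(x)\text{ is positive}\},\\
W_m^-&=\{x\mid x\text{ is not well-formed, or it is and }Z(x)\text{ is negative}\}.
\end{align*}
For $m<m_R$, put $W_m^+=\emptyset$ and $W_m^-=\{0,1\}^*$. Finally, let
\begin{align*}
L^+&=\{\code_m(x)\mid m\ge1,\ x\in W_m^+\},\\
L^-&=\{\code_m(x)\mid m\ge1,\ x\in W_m^-\}\cup\{P\mid P\notin\Code\}.
\end{align*}

\begin{lem}\label{L-rec}
From $R$, one can compute a suitable number $m_R$ and tiling systems for $L^+$ and $L^-$.
\end{lem}

\begin{proof}
We describe online machines for $W_m^+$ and $W_m^-$. The constants in the estimates depend on $R$ and can be computed from it.

Well-formedness is checked deterministically in one pass with $O(\log m)$ bits. Counters locate the factors and allow $c_1$ to be compared with the initial configuration. A finite automaton checks that each $c_j\otimes c_j'$ encodes a step of $R$ and whether $c_j'$ is accepting.

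For one given point or line, membership in $Z(x)$ is also decided deterministically with $O(\log m)$ bits. For a line $\ell$, store $u(\ell)$ until $v(\ell)$ arrives. For a point $z$, do the same with $u(z)$. In addition, compute the residues of $c_j$ and $c_j'$ modulo $\pi_z$ bit by bit, and keep the residue of $c_j'$ until that of $c_{j+1}$ is known. The prime $\pi_z$ is polynomially bounded in $q$ and can be found by trial division.

The machine for $W_m^+$ guesses a line during its initialization and runs the tests for this line and its $q$ points. It accepts iff the input is well-formed, all these point tests are passed, and the line test is failed.

The machine for $W_m^-$ has two options. It may check that the input is not well-formed. Otherwise, it guesses $H$ and $K$ within the size bound and verifies, by going through all lines, that each one meets $H$ or belongs to $K$. It then accepts iff the input is well-formed, all tests in $H$ are failed, and all tests in $K$ are passed.

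Both machines compute $q$ from the length of their tape. They use $O(q\log^2m)=o(m)$ cells, and time polynomial in $m$ for the initialization and for each input bit. So we can compute $m_R$ such that, for all $m\ge m_R$, the requirements stated with~\eqref{E-s} hold and the machines stay within $m$ cells and $2^m$ steps per bit. Lemma~\ref{L-online} now gives the tiling systems. The heights below $m_R$ are treated separately, by a regular condition on the length of the initial state.
\end{proof}

\subsection{Without a computation, there is no gap}

\begin{lem}\label{L-total}
If $m\ge m_R$ and $R$ does not succeed at $m$, then $W_m^+\cup W_m^-=\{0,1\}^*$.
\end{lem}

\begin{proof}
Let $x=wuv$ be well-formed. The transcript $w$ is not correct, so $c_j'\ne c_{j+1}$ for some $j<t$. The difference of these numbers is nonzero and has absolute value below $2^s$. It therefore has fewer than $s$ distinct prime divisors. For every point $z\in Z(x)$, the prime $\pi_z$ is one of them. By~\eqref{E-s}, $Z(x)$ contains at most $q^2/4$ points, and Lemma~\ref{L-plane} applies.
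\end{proof}

\subsection{With a computation, there is no small separator}

\begin{lem}\label{L-lower}
Under the assumptions of Theorem~\ref{T-gap}(3), the automata $\cN^+$ and $\cN^-$ together have at least $2^{q^2}$ states.
\end{lem}

\begin{proof}
Fix a correct transcript $w$. All congruences in the point tests then hold, so $Z(wuv)=Z(u,v)$ for all $u,v\in\Val$. As a word of columns, $\code_m(wuv)$ factors as $\alpha(u)\gamma(v)$, where $\alpha(u)=\code_m(wu)$ and $\gamma(v)$ depends only on $v$.

Take the two state sets to be disjoint. For each $u\in\Val$, choose an accepting run of $\cN^+$ or $\cN^-$ on $\alpha(u)\gamma(u)$, and record its state after $\alpha(u)$. Suppose there are fewer than $2^{q^2}$ states. Since $|\Val|=2^{9q^2}$, one state is recorded for all members of a set $U$ with $|U|>2^{8q^2}$. The automaton containing this state accepts $\alpha(u)\gamma(v)$ for all $u,v\in U$. By Lemma~\ref{L-dense}, it accepts both a picture from $L^+$ and a picture from $L^-$. Neither automaton may do so.
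\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-gap}]
Lemma~\ref{L-rec} provides $m_R$ and the tiling systems. Property (1) follows from the definitions and the first claim of Lemma~\ref{L-plane}. Property (2) follows from Lemma~\ref{L-total}. Property (3) follows from Lemma~\ref{L-lower} and $q^2\ge m^{4/3}$.
\end{proof}

\section{Diagonalization}\label{S-diag}

The diagonal machine has to recognize a separating pair in space $O(m)$. This is possible because separation, unlike complementarity, amounts to the emptiness of intersections. We use the theorem of Immerman and Szelepcs\'enyi~\cite{Imm88,Sze88} in the following form. If the vertices of a directed graph are words of length $O(m)$, and its edges, sources, and targets are decidable in space $O(m)$, then one nondeterministic algorithm verifies in space $O(m)$ that no target is reachable from a source.

\begin{lem}\label{L-space}
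There are nondeterministic algorithms that, given tiling systems $\cT,\cT'$ and $1^m$, verify that $L(\cT)_m\cap L(\cT')_m$ is nonempty, respectively empty. For fixed $\cT$ and $\cT'$, they use space $O(m)$.
\end{lem}

\begin{proof}
The states of the product of $\cT_m$ and $\cT'_m$ are words of length $m$ over a fixed alphabet. Whether a transition connects two of them is decided in space $O(m)$ by trying all columns. The intersection is nonempty iff a final state can be reached from an initial state in at least one step. So the two problems are reachability and non-reachability in a graph of the above kind.
\end{proof}

\begin{thm}\label{T-pictures}
From a catalogue of tiling systems, one can compute tiling systems for two complementary languages $L^+\subseteq\Code$ and $L^-$ such that, for every listed language $L$, we have $L_m\ne L_m^+$ for all but finitely many $m$.
\end{thm}

\begin{proof}
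We construct a nondeterministic one-tape machine $R$. On input $f\#1^m$, it reads $f$ as the code of a machine $Q$ and proceeds as follows, rejecting whenever a check fails.
\begin{enumerate}[(i)]
\item It computes $m_Q$, $\cT_Q^+$, and $\cT_Q^-$ by Theorem~\ref{T-gap}, and checks that $m\ge m_Q$.
\item It enumerates the catalogue and nondeterministically selects an entry $(\cT,\fB)$. With $g$ the largest size of an alphabet $\Gamma$ among $\cT$ and the members of $\fB$, it checks that $m>(1+\lceil\log g\rceil)^3$.
\item It verifies that $L(\cT)_m\cap L(\cT_Q^-)_m=\emptyset$.
\item For each $\cB\in\fB$, it verifies that
\[
L(\cB)_m\cap L(\cT)_m\ne\emptyset
\qquad\text{or}\qquad
L(\cB)_m\cap L(\cT_Q^+)_m=\emptyset .
\]
\end{enumerate}
If all checks succeed, it accepts. Steps (iii) and (iv) use Lemma~\ref{L-space}.

Let $e$ be the code of $R$, and let $L^+$ and $L^-$ be the languages of $\cT_R^+$ and $\cT_R^-$. These systems can be computed from the catalogue. From now on, $R$ is run on inputs $e\#1^m$, so that $Q=R$.

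\emph{The machine $R$ succeeds at no $m$.} Suppose it succeeds at $m$, selecting the entry $(\cT,\fB)$. By (i), $m\ge m_R$. Let $\cB\in\fB$ recognize the complement of $L(\cT)$. Every picture of height $m$ is accepted by $\cT_m$ or by $\cB_m$. By (iii), $\cT_m$ accepts no picture from $L^-$. The first alternative in (iv) is false for $\cB$, so $\cB_m$ accepts no picture from $L^+$. By (ii), the two automata together have at most $(2g)^m<2^{m^{4/3}}$ states. This contradicts Theorem~\ref{T-gap}(3).

By Theorem~\ref{T-gap}(1) and (2), it follows that $L^+$ and $L^-$ are complementary and that $L^+\subseteq\Code$.

\emph{No listed language agrees with $L^+$ at infinitely many heights.} Fix an entry $(\cT,\fB)$. Consider the computations of $R$ on $e\#1^m$ that select it. The space needed to compute $m_R$ and $\cT_R^\pm$ and to reach this entry in the enumeration does not depend on $m$. By Lemma~\ref{L-space}, there is thus a constant $\kappa$ such that, whenever the conditions in (i)--(iv) are true, $R$ has an accepting computation on at most $\kappa m$ cells.

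Suppose $L(\cT)_m=L_m^+$. The condition in (iii) is true because $L^+$ and $L^-$ are disjoint. The condition in (iv) is true because its two alternatives are now negations of each other. If $m$ is large enough, the conditions in (i) and (ii) are true as well, and $\kappa m\le m\lceil\log m\rceil$. Then $R$ succeeds at $m$, which we have excluded. So $L(\cT)_m=L_m^+$ holds for only finitely many $m$.
\end{proof}

\begin{rem}
The missing language is easy to decide. A picture in $\Code$ of height $m$ has at least $2^m$ columns, and the online machine for $W_m^+$ is deterministic after guessing one line. So $L^+$ is in deterministic logarithmic space.
\end{rem}

Some effective information on the complement has to be assumed in Theorem~\ref{T-pictures}, as the next proposition shows.

\begin{prop}\label{P-weak}
There is an r.e.\ set of tiling systems whose languages are exactly the complementable picture languages. For no such set is the size of a complementing system bounded by a computable function.
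\end{prop}

\begin{proof}
For each pair $\cT,\cT'$, let $Y$ be a machine that searches for a picture accepted by both or by neither, and enumerate a tiling system for $L=L(\cT)\cup\Halt_Y$. If the pair is complementary, then $L=L(\cT)$. Otherwise, $Y$ halts after some number $t$ of steps, and each picture outside $L$ has height at most $t$ or width at most $t$. For a fixed height, the pictures outside $L$ form a regular language of columns and hence a recognizable picture language. By transposition, the same holds for a fixed width. So the complement of $L$ is a finite union of recognizable languages. This proves the first claim. The second follows from Theorem~\ref{T-pictures}.
\end{proof}

\section{Logics for message-passing systems}\label{S-logics}

\subsection{The main theorem}

\begin{thm}\label{T-cfm}
From a catalogue of CFMs, one can compute CFMs $\cA^+$ and $\cA^-$ with complementary languages such that $L(\cA^+)$ is not listed. In particular, no implementable logic defines all complementable MSC languages.
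\end{thm}

\begin{proof}
Apply Lemma~\ref{L-transfer}(3) to every CFM in every entry. Complementary CFMs become complementary tiling systems, so we obtain a catalogue of tiling systems. Let $L^+$ and $L^-$ be given by Theorem~\ref{T-pictures}. By Lemma~\ref{L-transfer}(1) and (2), we can compute CFMs with
\begin{align*}
L(\cA^+)&=\{M(P)\mid P\in L^+\},\\
L(\cA^-)&=\{M(P)\mid P\in L^-\}\cup\{M\mid M\text{ is not of the form }M(P)\}.
\end{align*}
These languages are complementary. If $L(\cA^+)$ were listed in the given catalogue, then $L^+$ would be listed in the translated one.
\end{proof}

\begin{rem}\label{R-infinite}
The theorem also holds in the setting of~\cite{BKM10}, with finite and infinite MSCs and B\"uchi acceptance. Restrict the given catalogue to finite MSCs. By~\cite[Section~3.2]{BKM10}, for every set of channels there is a CFM accepting the MSCs that use exactly these channels infinitely often. So the finite MSCs and the infinite MSCs both form CFM languages. Intersect $L(\cA^+)$ with the former and add the latter to $L(\cA^-)$.
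\end{rem}

\subsection{Consequences}

\begin{cor}
Every implementable logic has a strictly more expressive implementable extension that is closed under Boolean operations.
\end{cor}

\begin{proof}
Add one sentence defining $L(\cA^+)$ and close under the Boolean connectives. Pairs of complementary CFMs are effectively closed under these connectives.
\end{proof}

The next consequence does not mention effectivity. A \emph{$k$-ary modality} assigns to an MSC $M$ and sets $X_1,\dots,X_k$ of events a set $O(M,X_1,\dots,X_k)$ of events. Call it \emph{implementable} if some CFM that reads $k+1$ additional bits at each event accepts exactly the tuples $(M,X_1,\dots,X_k,O(M,X_1,\dots,X_k))$. The translation in~\cite{BKM10} is assembled from machines of this kind.

Recall that the local formulas of PDL are built from actions by Boolean connectives and by forward and backward path modalities. A path modality is given by a regular expression over $\proc$, $\msg$, and tests of local formulas. Sentences are Boolean combinations of assertions that a local formula holds at some event.

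\begin{cor}
No extension of PDL by finitely many implementable modalities defines all complementable MSC languages.
\end{cor}

\begin{proof}
Path modalities are implementable, effectively in their regular expression. Indeed, take an NFA for a forward expression, and label each event with the set of NFA states from which a successful path starts there. This label is determined by the truth values of the tests and the target formula at the event, and by the labels of its $\proc$- and $\msg$-successors. On a finite MSC, these equations have a unique solution, which a CFM can guess and check. Backward modalities are symmetric.

Fix CFMs for the finitely many new modalities. Given a sentence, a CFM guesses the truth values of all its local subformulas at all events and runs the corresponding machines in parallel. Exactly one guess passes these checks. From that guess, the final tuple can record whether the sentence is true or false. So the extension is an implementable logic, and Theorem~\ref{T-cfm} applies.
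\end{proof}

\begin{cor}
Let $\mathsf T$ be ZFC or an r.e.\ extension of Peano arithmetic, and assume that $\mathsf T$ is consistent. There is a complementable MSC language $L$ such that, for no CFMs $\cA$ and $\cB$ with $L(\cA)=L$, does $\mathsf T$ prove that $\cA$ and $\cB$ accept complementary languages.
\end{cor}

\begin{proof}
That every finite MSC is accepted by exactly one of $\cA$ and $\cB$ is a $\Pi_1$ statement. Since $\mathsf T$ is consistent and proves every true $\Sigma_1$ statement, it proves only true $\Pi_1$ statements. Hence the pairs $(\cA,\{\cB\})$ for which $\mathsf T$ proves complementarity form a catalogue.
\end{proof}

The final section of~\cite{BKM10} raises the question whether definability in PDL is decidable. The answer is negative for every implementable logic, even when a complementing machine is supplied.

\begin{cor}
Fix an implementable logic that defines the empty language. Given two CFMs that are promised to accept complementary languages, it is undecidable whether the language of the first is definable.
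\end{cor}

\begin{proof}
Let $L^+$ be as in the proof of Theorem~\ref{T-cfm}. From a deterministic Turing machine $Y$, Lemmas~\ref{L-online} and~\ref{L-transfer} yield CFMs for $\{M(P)\mid P\in L^+\cap\Halt_Y\}$ and its complement. If $Y$ does not halt, this language is empty and hence definable. Suppose $Y$ halts after $t$ steps. Every picture in $L^+$ of height $m>t$ has width at least $2^m$, so it lies in $\Halt_Y$. Thus $L^+\cap\Halt_Y$ agrees with $L^+$ at all heights above $t$. By Theorem~\ref{T-pictures}, it is not listed in the translated catalogue. So the MSC language is not definable.
\end{proof}

\section{Monadic NP and monadic coNP}\label{S-graphs}

In this section, graphs are finite, simple, and undirected. An \emph{EMSO sentence} has the form $\exists X_1\cdots\exists X_k\,\chi$, where the $X_i$ range over sets of elements and $\chi$ is first-order. A graph property is in \emph{monadic NP} if it is defined by such a sentence, and in \emph{monadic coNP} if its complement is.

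To cover built-in orders as well, we let a \emph{catalogue of sentences} be an r.e.\ set of pairs $(\phi,\Psi)$ with the following properties: $\phi$ is an EMSO sentence over linearly ordered graphs, $\Psi$ is a finite set of such sentences, and some member of $\Psi$ is equivalent to $\neg\phi$ on all ordered graphs. Sentences that do not mention the order are a special case.

We encode a picture $P$ by a graph $G(P)$. Each cell becomes a vertex, with two pendant leaves if its entry is $0$ and three if it is $1$. If $b$ is the lower neighbor of the cell $a$, we add a path $a,x,y,b$ through two new vertices, and attach four leaves to $x$ and five to $y$. Right neighbors are treated in the same way with six and seven leaves.

A cell \emph{owns} its vertex, its leaves, and the new vertices added for its lower and right neighbors. These are at most $30$ vertices, which we number in a fixed way according to their role. We order $G(P)$ first by the owner, taking the cells column by column, and then by this number.

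\begin{lem}\label{L-up}
From an EMSO sentence $\phi$ over ordered graphs, one can compute a tiling system for $\{P\mid G(P)\models\phi\}$.
\end{lem}

\begin{proof}
View $P$ as a structure on its cells, with the entries, the two neighbor relations, and the column-by-column order. A vertex of $G(P)$ is a cell together with a number up to $30$. Existence, adjacency, and order of such vertices are first-order definable in $P$. Replacing each set variable by $30$ set variables, and each first-order quantifier by a case distinction over the number, turns $\phi$ into an EMSO sentence about $P$.

Next, represent the $t$th cell by the first event of block $t$ in $M(P)$. The set $X$ of these events is the unique solution of a first-order condition: an event is in $X$ iff it is the first receive of process $1$, or it lies four $\proc$-steps after an event of $X$ and is followed by some send of process $1$. The entry of a cell is $1$ iff the next event is a receive. The order on cells is $\le$. The right neighbor of a cell is reached from the first send of its block by $\msg$, $\proc$, $\msg$, provided the event reached is in $X$.

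The top row is the unique set $X_0\subseteq X$ that contains the first cell and contains any other cell iff that cell is the right neighbor of a member of $X_0$. The lower neighbor of a cell is the next cell, provided it exists and is not in $X_0$. Quantifying $X$ and $X_0$ existentially, we obtain an EMSO sentence over $\proc$, $\msg$, $\le$, and the actions that holds in $M(P)$ iff $G(P)\models\phi$.

Bollig, Fortin, and Gastin~\cite{BFG18b} translate every EMSO sentence over this signature effectively into a CFM accepting exactly its finite models. Lemma~\ref{L-transfer}(3) finishes the proof.
\end{proof}

\begin{lem}\label{L-down}
There are a first-order sentence $\theta$ over unordered graphs and, for each graph $G\models\theta$, a picture $P(G)$, with the following properties.
\begin{enumerate}[(1)]
\item $G(P)\models\theta$ and $P(G(P))=P$ for every picture $P$.
\item From a tiling system $\cT$, one can compute an EMSO sentence $\phi_\cT$ without order such that, for all $G\models\theta$, we have $G\models\phi_\cT$ iff $P(G)\in L(\cT)$.
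\end{enumerate}
\end{lem}

\begin{proof}
In any graph, call the number of leaves adjacent to a vertex its \emph{weight}. The \emph{cells} are the vertices of weight $2$ or $3$, with entries $0$ and $1$, respectively. A cell $b$ is a lower neighbor of a cell $a$ if there is a path $a,x,y,b$ in which $x$ and $y$ have weights $4$ and $5$. Right neighbors are defined with weights $6$ and $7$. Upper and left neighbors are given by the converse relations. All these notions are first-order. The sentence $\theta$ says:
\begin{itemize}
\item each cell has at most one neighbor in each of the four directions;
\item exactly one cell, the \emph{origin}, has no upper and no left neighbor;
\item if a vertical move and a horizontal move are both possible from a cell, then they can be made one after the other in either order, with the same result.
\end{itemize}

Let $G\models\theta$. Moving down from the origin never revisits a cell, since the move is injective and the origin has no upper neighbor. So it passes through a finite number $m$ of cells. Likewise, moving right passes through $k$ cells. By the third condition and induction on $i+j$, there are cells $a_{i,j}$, for $0\le i<m$ and $0\le j<k$, such that $a_{0,0}$ is the origin and moving down or right increases $i$ or $j$ by one within this range.

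No cell $a_{m-1,j}$ has a lower neighbor. Otherwise, applying the third condition repeatedly with the move to the left would give one for $a_{m-1,0}$. The other three borders are treated in the same way. Hence the set of the $a_{i,j}$ is closed under all four moves. These cells are distinct, because $i$ and $j$ are the numbers of possible moves up and to the left. Their entries form the picture $P(G)$, and (1) is immediate.

For (2), put $\cT$ into local form. The sentence $\phi_\cT$ says that some set of cells contains the origin, is closed under the four moves, and has a labeling that satisfies the local conditions. A cell counts as lying on a border if the corresponding move is impossible. If $P(G)\in L(\cT)$, the set of the $a_{i,j}$ is a witness. Conversely, every witness contains this set, and its labeling restricts to an accepting labeling of $P(G)$.
\end{proof}

\begin{thm}\label{T-graphs}
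From a catalogue of sentences, one can compute EMSO sentences $\phi^+$ and $\phi^-$ without order such that every graph satisfies exactly one of them, and $\phi^+$ is not equivalent on ordered graphs to $\phi$ for any entry $(\phi,\Psi)$.

In particular, there is no logic with an r.e.\ syntax that defines exactly the properties in monadic NP $\cap$ monadic coNP and admits an algorithm computing, from each sentence, EMSO sentences for it and for its negation. This holds both for graphs and for ordered graphs.
\end{thm}

\begin{proof}
Lemma~\ref{L-up} turns the catalogue into a catalogue of tiling systems. Let $\cT^+$ and $\cT^-$ be the complementary systems given by Theorem~\ref{T-pictures}, and put
\[
\phi^+=\theta\land\phi_{\cT^+},
\qquad
\phi^-=\neg\theta\lor\phi_{\cT^-}.
\]
Moving the set quantifiers to the front gives EMSO sentences. By Lemma~\ref{L-down}, every graph satisfies exactly one of them, and $G(P)\models\phi^+$ iff $P\in L(\cT^+)$. If $\phi^+$ were equivalent to $\phi$ for an entry $(\phi,\Psi)$, then $L(\cT^+)$ would be listed in the translated catalogue.
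\end{proof}

\section{Open questions}\label{S-open}

The language that escapes a given logic is built from that logic. It would be interesting to find a natural complementable property of protocols that escapes PDL and first-order logic and all their known implementable extensions. Our results also leave open an intrinsic description of the expressive power of PDL itself.

Proposition~\ref{P-weak} shows, for pictures, that the complementable languages can be enumerated once effective complementation is given up. Its proof uses the fact that a picture either has room for a given halting computation or has a bounded side. We have not extended it to arbitrary MSCs or graphs.

Finally, the gap construction separates $O(m)$ from $m^{4/3}$ bits of memory. This suffices at the first level of the monadic alternation hierarchy, where changing the sentence changes the memory only by a constant factor. At higher levels, the constant enters an exponent, and our argument does not apply. Is there a logic for monadic $\Sigma_k\cap\Pi_k$ for some $k\ge2$?

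\end{document}
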